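\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Herm}{{\rm Herm}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{On the maximal number of Weyl points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many Weyl points an $n$-band Hamiltonian can have. If it depends affinely on the momentum, a count of complex solutions bounds their number by $n^2(n^2-1)/12$. We construct Hamiltonians attaining this bound for every $n$, which shows that the bound of Frank, P\'alyi, Pint\'er and Varjas for the splitting of a multifold degeneracy is sharp. The construction works for level crossings of any multiplicity, and rests on a degeneration of determinantal varieties which respects Hermitian conjugation. Pulling back the extremal Hamiltonians, we also obtain the exact maximum for polynomial and tight-binding models. For hopping range $R$ in three dimensions, it is $4R^3n^2(n^2-1)$.
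\end{abstract}

\section*{Introduction}
In band theory, a crystal is described by a family of $n\times n$ Hermitian matrices $H(p)$ depending on a momentum $p$. By the rule of von Neumann and Wigner \cite{vNW}, making $r$ eigenvalues coincide costs $r^2-1$ parameters. In three dimensions, two bands therefore meet generically at isolated points, the \emph{Weyl points}. They cannot be removed by small perturbations, and they govern the transport and surface spectra of Weyl semimetals \cite{AMV}. In this paper, we find the largest number of Weyl points which a model with given size and degree, or given size and hopping range, can have.

The basic case is that of an affine family,
\begin{equation}
H(p)=H_0+p_1H_1+p_2H_2+p_3H_3,\qquad p\in\RR^3.\label{eqn:affine}
\end{equation}
When $H_0=0$, all $n$ bands meet at the origin. Such \emph{multifold degeneracies} are enforced by certain crystal symmetries \cite{Bradlyn}, and they break up into Weyl points once the symmetry is broken. Frank, P\'alyi, Pint\'er and Varjas \cite{FPPV} proved that at most
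\begin{equation}
\frac{n^2(n^2-1)}{12}=1,\,6,\,20,\,50,\,105,\ldots\label{eqn:quota}
\end{equation}
Weyl points are born in this way, provided that the degeneracy stays isolated when $p$ is made complex. This is the number of solutions with \emph{complex} momenta, and the count does not say how many of them can be real. From below, the Chern numbers of the bands force $n(n^2-1)/6$ Weyl points to emerge from the spin Hamiltonian $p\cdot S$ \cite{Bruno,FPPV}. For $n=3$, an example with six Weyl points is given in \cite{FPPV}. To our knowledge, it has remained open whether Eq.\ \eqref{eqn:quota} is attained for $n\geq4$, and even whether the true maximum grows like $n^3$ or like $n^4$.

We show that the bound is attained for every $n$, already by affine families. The extremal Hamiltonians are explicit, apart from the choice of one small parameter (Theorem \ref{thm:main}), and have exactly $\frac12ng(n-g)$ Weyl points between their $g$-th and $(g+1)$-th bands (Prop.\ \ref{prop:gaps}). The same holds for crossings of any multiplicity $r$: an affine family with $r^2-1$ parameters can have all of its complex $r$-fold crossings real, so that their number is the degree of the variety $\Sigma$ of matrices with kernel of dimension at least $r$.

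The method is to deform $\Sigma$ until the crossings can be solved for exactly. Degenerating a variety into real linear spaces is a standard way of producing real solutions \cite{Sottile}, and determinantal varieties have a classical degeneration into coordinate subspaces \cite{HT}. However, Hermitian conjugation \emph{transposes} those subspaces, so most of them are not real for our purposes. For $r=2$, only $n(n^2-1)/6$ of them are. In \S\ref{sec:degeneration}, we arrange the real and imaginary parts of a Hermitian matrix in a shifted trapezoid, and scale them so that $\Sigma$ breaks into subspaces which are \emph{all} real. A theorem of Proctor on plane partitions \cite{Proctor} shows that there are exactly enough of them. The extremal Hamiltonians are read off from this limit in \S\ref{sec:extremal}.

Once an extremal affine family is available, its crossings can be pulled back to other models. In \S\ref{sec:models}, we obtain in this way the exact maximum for polynomial Hamiltonians of any degree, and for tight-binding models of any hopping range (Theorem \ref{thm:models}). In \S\ref{sec:birth}, we return to multifold degeneracies, and show by a separate local argument that the spin Hamiltonians also attain Eq.\ \eqref{eqn:quota}, if non-linear perturbations are allowed (Theorem \ref{thm:spin}).

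In the language of real algebraic geometry, our result says that the Hermitian real form of every determinantal variety has a transverse linear section with only real points, and that this section can be chosen through the identity matrix. For double eigenvalues of real symmetric matrices, the corresponding statement is known, see \cite{SSV,BKL}. We do not treat quaternionic Hermitian matrices. The published results used in our proofs are stated in Appendix \ref{sec:appendix}.

\section{Level crossings of Hermitian matrix families}\label{sec:crossings}
Throughout, $n\geq r\geq2$ are integers, and
\begin{equation*}
q=r^2-1,\qquad \rho=n-r.
\end{equation*}
Weyl points are the case $r=2$, $q=3$. We write $\Herm_n$ for the real vector space of Hermitian matrices, $\Mat_n$ for the space of all complex $n\times n$ matrices, and
\begin{equation*}
\Sigma=\{X\in\Mat_n\;|\;\dim\ker X\geq r\}=\{X\in\Mat_n\;|\;{\rm rank}\,X\leq\rho\}.
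\end{equation*}
This is an irreducible cone of codimension $r^2$, whose degree is (\S\ref{sec:app.det})
\begin{equation}
d(n,r)=\prod_{i=1}^r\prod_{j=1}^r\frac{\rho+i+j-1}{i+j-1}.\label{eqn:degree}
\end{equation}
In particular, $d(n,2)=n^2(n^2-1)/12$.

\subsection{Regular crossings}
\begin{definition}\label{defn:crossing}
Let $H$ be a smooth map from a $q$-dimensional manifold to $\Herm_n$. An \emph{$r$-fold crossing} of $H$ is a pair $(p,\lambda)$ with $H(p)-\lambda\in\Sigma$. It is \emph{regular} if $K=\ker(H(p)-\lambda)$ has dimension exactly $r$, and
\begin{equation*}
(v,\kappa)\mapsto\Pi\,(\partial_vH(p)-\kappa)\,\Pi,\qquad (v,\kappa)\in\RR^q\oplus\RR,
\end{equation*}
is an isomorphism onto the Hermitian operators on $K$. Here $\Pi$ is the orthogonal projection onto $K$. A \emph{Weyl point} is a regular $2$-fold crossing.
\end{definition}
For $r=2$, this is the usual requirement that the linearised two-band Hamiltonian has an invertible matrix of coefficients with respect to the three Pauli matrices. In all of our examples, distinct crossings will have distinct momenta $p$, so it will not matter whether one counts pairs $(p,\lambda)$ or momenta.

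{\bf Local equations.} Let $K\subset\CC^n$ be any $r$-dimensional subspace, and write matrices in block form with respect to $K\oplus K^\perp$. On the open set $\mathcal{U}_K\subset\Mat_n$ where the lower right block is invertible, the \emph{Schur complement} is
\begin{equation*}
\mathsf{S}_K\begin{pmatrix}A&B\\ C&D\end{pmatrix}=A-BD^{-1}C.
\end{equation*}
It sends Hermitian matrices to Hermitian operators on $K$.

\begin{lemma}\label{lem:Schur}
Suppose that $H(p_0)-\lambda_0\in\mathcal{U}_K$. The following are equivalent:
\begin{itemize}
\item[(i)] $(p_0,\lambda_0)$ is a regular $r$-fold crossing;
\item[(ii)] $H(p_0)-\lambda_0$ is a smooth point of $\Sigma$, and the complexified differential of $(p,\lambda)\mapsto H(p)-\lambda$ at $(p_0,\lambda_0)$ is transverse to $\Sigma$;
\item[(iii)] $(p_0,\lambda_0)$ is a non-degenerate zero of $(p,\lambda)\mapsto\mathsf{S}_K(H(p)-\lambda)$.
\end{itemize}
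\end{lemma}
\begin{proof}
On $\mathcal{U}_K$, the kernels of $X$ and $\mathsf{S}_K(X)$ have the same dimension. So $\Sigma\cap\mathcal{U}_K$ is the zero set of the holomorphic submersion $\mathsf{S}_K$, and consists of matrices whose kernel has dimension exactly $r$. As $q+1=r^2$, this gives (ii)$\Leftrightarrow$(iii). To compare with (i), we may replace $K$ by the kernel of $X=H(p_0)-\lambda_0$, since (ii) does not involve $K$. The differential of $\mathsf{S}_K$ at $X$ is then $Y\mapsto\Pi Y\Pi$, and (iii) becomes (i).
\end{proof}

By (iii), regular crossings persist under $C^1$-small perturbations. If $H$ is analytic, they are also isolated among the \emph{complex} solutions of $H(p)-\lambda\in\Sigma$.

\subsection{Upper bounds}
We consider two classes of models. A \emph{polynomial model of degree $e\geq1$} is a polynomial map $H:\RR^q\rightarrow\Herm_n$ of degree at most $e$. A \emph{tight-binding model of range $R\geq1$} is a map on the Brillouin torus $\TT^q=(\RR/2\pi\ZZ)^q$ of the form
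\begin{equation*}
H(k)=\sum_{a\in\{-R,\ldots,R\}^q}A_a\exp(\ii a\cdot k),\qquad A_{-a}=A_a^\dagger\in\Mat_n.
\end{equation*}

\begin{proposition}\label{prop:upper}
A polynomial model of degree $e$ has at most $e^q\,d(n,r)$ regular $r$-fold crossings. A tight-binding model of range $R$ has at most $q!\,(2R)^q\,d(n,r)$.
\end{proposition}
\begin{proof}
The non-constant monomials of degree at most $e$ embed $\CC^q$ as a closed subvariety $Y$ of some $\CC^N$. Its projective closure is a Veronese variety, of degree $e^q$. Likewise, the monomials $\zeta^a$ with $0\neq a\in\{-R,\ldots,R\}^q$ embed $(\CC^*)^q$ as a closed subvariety $Y\subset\CC^N$. Its closure is $(\PP^1)^q$ embedded by $\mathcal{O}(2R,\ldots,2R)$, of degree $q!\,(2R)^q$.

In both cases, $H$ is the restriction of an affine map $\Phi:\CC^N\rightarrow\Mat_n$. The complex crossings form the intersection, inside $\CC^N\times\CC\times\Mat_n$, of
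\begin{equation*}
Y\times\CC\times\Mat_n,\qquad\CC^N\times\CC\times\Sigma,\qquad\{(y,\lambda,X)\;|\;X=\Phi(y)-\lambda\}.
\end{equation*}
Each regular crossing is an isolated point of this intersection. By (B1) of \S\ref{sec:app.Bezout}, there are at most $\deg Y\cdot d(n,r)$ such points.
\end{proof}

\section{A real degeneration of the determinantal variety}\label{sec:degeneration}
In this section and the next, we assume that $n>r$, so that $\rho\geq1$.

\subsection{Trapezoidal coordinates}
The \emph{shifted trapezoid} $T_n$ is the following set of $n^2$ cells, with row index $i$ and column index $c$:
\begin{equation*}
T_n=\{(i,c)\;|\;1\leq i\leq n,\;\;i\leq c\leq2n-i\}.
\end{equation*}
Its \emph{$\tau$-th diagonal}, $0\leq\tau\leq2n-2$, consists of the cells with $c-i=\tau$. These lie in rows $1,\ldots,n-\lceil\tau/2\rceil$. We label linear coordinates on $\Mat_n$ by the cells,
\begin{equation}
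z_{ic}(X)=\begin{cases}\dfrac{X_{ic}+X_{ci}}{2},& c\leq n,\\[2mm] \dfrac{X_{ij}-X_{ji}}{2\ii},& c>n,\quad j=2n+1-c.\end{cases}\label{eqn:coordinates}
\end{equation}
In the second case, $j$ runs over $i<j\leq n$. We have $z_{ic}(X^\dagger)=\overline{z_{ic}(X)}$, so $X$ is Hermitian exactly when all of its coordinates are real. For instance, the coordinates of $X\in\Herm_3$ are arranged as
\begin{equation*}
\begin{matrix}X_{11}&\re X_{12}&\re X_{13}&\im X_{13}&\im X_{12}\\ &X_{22}&\re X_{23}&\im X_{23}&\\ &&X_{33}&&\end{matrix}
\end{equation*}

We assign to each cell the weight
\begin{equation}
w_{ic}=(c-i)^2+\omega_c,\qquad\omega_c=4n^2\max(c-n,0),\label{eqn:weights}
\end{equation}
and for $\eps\in\CC^*$, we define a linear automorphism $D_\eps$ of $\Mat_n$ by
\begin{equation*}
z_{ic}(D_\eps X)=\eps^{w_{ic}}z_{ic}(X).
\end{equation*}
For real $\eps$, it commutes with Hermitian conjugation. For small $\eps$, it keeps the diagonal entries, makes the off-diagonal entries small, and makes their imaginary parts much smaller still. Our aim is to find the limit of $D_\eps^{-1}\Sigma$ as $\eps\rightarrow0$.

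\subsection{Limits of matrices of rank one}
\begin{definition}
A \emph{path} in $T_n$ is a sequence of cells of $T_n$ which starts on the $0$-th diagonal, and in which each step is either $(i,c)\rightarrow(i,c+1)$ or $(i,c)\rightarrow(i-1,c)$.
\end{definition}

\begin{lemma}\label{lem:rank.one}
Let $\gamma$ be a path, and let $Y\in\Mat_n$ have non-zero coordinates exactly on the cells of $\gamma$. There are matrices $X(\eps)$ of rank at most one such that $D_\eps^{-1}X(\eps)\rightarrow Y$ as $\eps\rightarrow0$.
\end{lemma}
\begin{proof}
Regard a cell $(i,c)$ as the integer interval $[i,c]$. The path is then a chain of intervals, which starts from a single point and gains one new index at each step. Let $J\subset[1,2n-1]$ be the last interval. Working along the chain, we can solve
\begin{equation*}
\alpha_i+\alpha_c=(c-i)^2,\qquad\eta_i\eta_c=z_{ic}(Y),\qquad(i,c)\in\gamma,
\end{equation*}
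for integers $\alpha_c$ and non-zero complex numbers $\eta_c$, $c\in J$. We claim that
\begin{equation}
\alpha_j+\alpha_l\geq(l-j)^2\quad\text{for all }j\leq l\text{ in }J,\quad\text{with equality only if }(j,l)\in\gamma.\label{eqn:Monge}
\end{equation}
Note that this includes $\alpha_j\geq0$. The claim holds on the first interval. Suppose that it holds on $[i,c]$, and that the next interval is $[i,c+1]$. Then $\alpha_{c+1}=\alpha_c+2(c-i)+1>0$, and for $j\in[i,c]$,
\begin{equation*}
\alpha_j+\alpha_{c+1}\geq(c-j)^2+2(c-i)+1=(c+1-j)^2+2(j-i).
\end{equation*}
So the claim holds on $[i,c+1]$. The step to $[i-1,c]$ is the mirror image of this one, and Eq.\ \eqref{eqn:Monge} follows.

Put $b_c=\eta_c\,\eps^{\alpha_c+\omega_c}$ for $c\in J$, and $b_c=0$ for the other $c\in[1,2n]$. All the $b_c$ stay bounded as $\eps\rightarrow0$. For $1\leq i,j\leq n$, define
\begin{equation*}
u_j=b_j,\qquad v_j=b_{2n+1-j},\qquad X(\eps)_{ij}=(u_i-\ii v_i)(u_j+\ii v_j).
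\end{equation*}
This matrix has rank at most one, and by Eq.\ \eqref{eqn:coordinates},
\begin{equation*}
z_{ic}(X(\eps))=\begin{cases}b_ib_c+v_iv_c,&c\leq n,\\ b_ib_c-v_iu_{2n+1-c},&c>n.\end{cases}
\end{equation*}
In both cases, the second term contains the factor $v_i=O(\eps^{4n^2(n+1-i)})$. Since $c-i<2n$ and $c-n\leq n-i$, we have $w_{ic}<4n^2(n+1-i)$, so the second term is $o(\eps^{w_{ic}})$. The first term vanishes unless $i,c\in J$. In that case, as $\omega_i=0$,
\begin{equation*}
\eps^{-w_{ic}}b_ib_c=\eta_i\eta_c\,\eps^{\alpha_i+\alpha_c-(c-i)^2}.
\end{equation*}
By Eq.\ \eqref{eqn:Monge}, this equals $z_{ic}(Y)$ on $\gamma$, and tends to zero elsewhere.
\end{proof}

\begin{remark}
The leading terms $b_ib_c$ are entries of a \emph{symmetric} matrix of size $2n-1$. Making the imaginary parts small thus turns a Hermitian rank condition into a rank condition on a symmetric ladder, of the kind studied by Conca \cite{Conca}.
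\end{remark}

\subsection{Limits of matrices of higher rank}
A matrix of rank $\rho$ is a sum of $\rho$ matrices of rank one, so unions of $\rho$ paths will appear in the limit of $\Sigma$. This is the principle by which initial ideals of secant varieties are studied in \cite{SU,SS}. We need to exhibit sufficiently many such unions.

Let $\mathcal{P}$ be the set of maps $\pi:T_r\rightarrow\{0,1,\ldots,\rho\}$ which weakly increase along the rows and down the columns of the smaller trapezoid $T_r$. Proctor's theorem (\S\ref{sec:app.Proctor}) says that
\begin{equation}
|\mathcal{P}|=d(n,r).\label{eqn:Proctor}
\end{equation}
Given $\pi\in\mathcal{P}$, slide each cell of $T_r$ down its diagonal by the amount which $\pi$ prescribes, as for the excited Young diagrams of \cite{IN}:
\begin{equation*}
E_\pi=\{(i+\pi(i,c),\,c+\pi(i,c))\;|\;(i,c)\in T_r\}\subset T_n.
\end{equation*}

\begin{lemma}\label{lem:paths}
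The sets $E_\pi$ are distinct. Each has $r^2$ cells, all on the diagonals $\tau\leq2r-2$, and its complement in $T_n$ is a disjoint union of $\rho$ paths.
\end{lemma}
\begin{proof}
Every cell of $T_r$ outside the first row has an upper neighbour in $T_r$, and every cell off the $0$-th diagonal has a left neighbour. It follows that $\pi$ weakly increases down each diagonal. So the cells of a diagonal remain distinct and keep their order after sliding. Hence $|E_\pi|=r^2$, and $E_\pi$ determines $\pi$.

For $1\leq t\leq\rho$, let $k_t(\tau)$ be the number of cells on the $\tau$-th diagonal of $T_r$ at which $\pi<t$. These are its first $k_t(\tau)$ cells, and $k_t(\tau)=0$ for $\tau\geq2r-1$. Passing to left neighbours gives $k_t(\tau-1)\geq k_t(\tau)$, and passing to upper neighbours gives $k_t(\tau)\geq k_t(\tau-1)-1$. Therefore
\begin{equation*}
\gamma_t=\big(\,(t+k_t(\tau),\;t+k_t(\tau)+\tau)\,\big)_{0\leq\tau\leq2(n-t)}
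\end{equation*}
has the steps of a path. We check, one diagonal at a time, that $E_\pi,\gamma_1,\ldots,\gamma_\rho$ partition $T_n$.

Let $\tau\leq2r-2$. The $\tau$-th diagonal of $T_r$ has $m=r-\lceil\tau/2\rceil$ cells, carrying values $\pi_1\leq\cdots\leq\pi_m$, and that of $T_n$ has $m+\rho$ cells. On it, $E_\pi$ occupies the rows $i+\pi_i$, $1\leq i\leq m$, and the $\gamma_t$ occupy the rows $t+k_t(\tau)$, $1\leq t\leq\rho$. Both sequences are strictly increasing and lie in $[1,m+\rho]$. They have no common value: if $\pi_i<t$ then $i\leq k_t(\tau)$, and if $\pi_i\geq t$ then $i>k_t(\tau)$. So they fill the diagonal.

Let $\tau\geq2r-1$. The $\tau$-th diagonal of $T_n$ consists of the rows $t\geq1$ with $\tau\leq2(n-t)$, and these all satisfy $t\leq\rho$. They are exactly the $t$ for which $\gamma_t$ reaches this diagonal, and $\gamma_t$ meets it in row $t$.
\end{proof}

To each $\pi\in\mathcal{P}$, we associate the subspace of codimension $r^2$,
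\begin{equation*}
L_\pi=\{X\in\Mat_n\;|\;z_{ic}(X)=0\text{ for all }(i,c)\in E_\pi\}.
\end{equation*}
Each $L_\pi$ is invariant under Hermitian conjugation. Let $\mathcal{X}\subset\PP(\Mat_n)\times\CC$ be the closure of
\begin{equation*}
\{([X],\eps)\;|\;\eps\neq0,\;D_\eps X\in\Sigma\}\cong\PP(\Sigma)\times\CC^*.
\end{equation*}
It is an irreducible variety of codimension $r^2$, whose fibre over $\eps\neq0$ is $\PP(D_\eps^{-1}\Sigma)$.

\begin{proposition}\label{prop:limit}
The fibre of $\mathcal{X}$ over $\eps=0$ is, as a set,
\begin{equation*}
\mathcal{X}_0=\bigcup_{\pi\in\mathcal{P}}\PP(L_\pi).
\end{equation*}
\end{proposition}
\begin{proof}
Let $Y\in L_\pi$ have all of its coordinates outside $E_\pi$ non-zero. By Lemma \ref{lem:paths}, $Y$ is a sum of $\rho$ matrices to which Lemma \ref{lem:rank.one} applies. Adding up the resulting matrices of rank at most one, we get $X(\eps)\in\Sigma$ with $D_\eps^{-1}X(\eps)\rightarrow Y$. Such $Y$ are dense in $L_\pi$, so $\PP(L_\pi)\subset\mathcal{X}_0$.

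By (B3) of \S\ref{sec:app.Bezout}, all the irreducible components of $\mathcal{X}_0$ have codimension $r^2$ in $\PP(\Mat_n)$, and there are at most $d(n,r)$ of them. By Eq.\ \eqref{eqn:Proctor}, the $\PP(L_\pi)$ already provide $d(n,r)$ distinct components.
\end{proof}

\begin{example}[Double eigenvalues]\label{ex:double}
For $r=2$, the trapezoid $T_2$ has the cells $(1,1),(1,2),(1,3),(2,2)$, and the sets $E_\pi$ are
\begin{equation}
\{(i,i),\,(j,j),\,(b,b+1),\,(c,c+2)\},\qquad1\leq i\leq b<j\leq n,\quad b\leq c\leq n-1.\label{eqn:four.cells}
\end{equation}
Their number is $\sum_{b=1}^{n-1}b(n-b)^2=n^2(n^2-1)/12$, so Proctor's theorem is not needed for Weyl points. Only one of the cells occurring in Eq.\ \eqref{eqn:four.cells} is an imaginary part, namely $(n-1,n+1)$, which labels $\im X_{n-1,n}$.
\end{example}

\section{Affine Hamiltonians with only real crossings}\label{sec:extremal}
\subsection{The extremal Hamiltonians}
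Let $B\subset T_n$ be the union of the diagonals $\tau\leq2r-2$. It contains every $E_\pi$, and has more than $r^2$ cells. List the cells of $B$ in any order beginning with $(1,1),(2,2),\ldots,(n,n)$, and put $\theta_{ic}=2^m$ if $(i,c)$ is the $m$-th cell in the list.

For a complex polynomial $P(\theta)$ of degree at most $r^2$, let $Z(P)\in\Mat_n$ be the matrix with coordinates
\begin{equation*}
z_{ic}(Z(P))=\begin{cases}P(\theta_{ic}),&(i,c)\in B,\\ 0,&(i,c)\notin B.\end{cases}
\end{equation*}
The map $Z$ is linear and injective, and conjugating the coefficients of $P$ replaces $Z(P)$ by $Z(P)^\dagger$. The matrix $G_\eps=D_\eps Z(1)$ tends to the identity as $\eps\rightarrow0$, so it is positive definite for small $\eps>0$. For such $\eps$, we define
\begin{equation}
H_\eps(p)=G_\eps^{-1/2}\,\big(D_\eps Z(P_p)\big)\,G_\eps^{-1/2},\qquad P_p(\theta)=\theta^{r^2}+\sum_{j=1}^qp_j\theta^j.\label{eqn:extremal}
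\end{equation}
This is an affine family $H_\eps(p)=H_0+\sum_{j=1}^qp_jH_j$ with Hermitian coefficients.

\begin{theorem}\label{thm:main}
Let $n>r\geq2$. For all sufficiently small $\eps>0$, the following hold.
\begin{itemize}
\item[(i)] There are exactly $d(n,r)$ pairs $(p,\lambda)\in\CC^q\times\CC$ with $H_\eps(p)-\lambda\in\Sigma$. They are all real, they are regular $r$-fold crossings, and their momenta $p$ are distinct.
\item[(ii)] For every non-zero $p\in\CC^q$, all eigenspaces of the linear part $\sum_{j=1}^qp_jH_j$ have dimension less than $r$.
\end{itemize}
In particular, for $r=2$, the Hamiltonian $H_\eps$ has $n^2(n^2-1)/12$ Weyl points and no other degeneracies.
\end{theorem}
\begin{proof}
By linearity of $Z$,
\begin{equation}
H_\eps(p)-\lambda=G_\eps^{-1/2}\,\big(D_\eps Z(P_p-\lambda)\big)\,G_\eps^{-1/2},\label{eqn:congruence}
\end{equation}
and multiplying on both sides by $G_\eps^{-1/2}$ is a linear automorphism of $\Mat_n$ preserving $\Sigma$. Let $\PP^{r^2}$ be the projective space of polynomials of degree at most $r^2$. The map $(p,\lambda)\mapsto P_p-\lambda$ identifies $\CC^q\times\CC$ with the affine chart of monic polynomials of degree $r^2$. We therefore study the fibres $\mathcal{Y}_\eps$ of
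\begin{equation*}
\mathcal{Y}=\{([P],\eps)\in\PP^{r^2}\times\CC\;|\;([Z(P)],\eps)\in\mathcal{X}\}.
\end{equation*}

{\bf The fibre at $\eps=0$.} We have $Z(P)\in L_\pi$ exactly when $P$ vanishes at the $r^2$ distinct numbers $\theta_{ic}$, $(i,c)\in E_\pi$. By Prop.\ \ref{prop:limit}, $\mathcal{Y}_0$ consists of the real monic polynomials
\begin{equation}
Q_\pi(\theta)=\prod_{(i,c)\in E_\pi}(\theta-\theta_{ic}),\qquad\pi\in\mathcal{P}.\label{eqn:limit.points}
\end{equation}
The coefficients of $\theta^q$ in these $d(n,r)$ polynomials are all different, because distinct sets of powers of $2$ have distinct sums. In the chart of monic polynomials, choose open Euclidean balls $U_\pi$ centred at the $Q_\pi$, so small that this coefficient still distinguishes points of different balls.

{\bf Nearby fibres.} The projection $\mathcal{Y}\rightarrow\CC$ is proper, so $\mathcal{Y}_\eps\subset\bigcup_\pi U_\pi$ for small $\eps$. Thus $\mathcal{Y}_\eps$ contains no polynomial of degree less than $r^2$, which is (ii). As a projective algebraic set contained in an affine chart, $\mathcal{Y}_\eps$ is also finite.

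Next, $\mathcal{Y}$ is the intersection of $\mathcal{X}$, which has codimension $r^2$, with a subvariety of dimension $r^2+1$ in the smooth variety $\PP(\Mat_n)\times\CC$. Each of its components therefore has dimension at least one. Since $\mathcal{Y}_0$ is finite, a component through $([Q_\pi],0)$ is a curve on which $\eps$ is non-constant. By the open mapping theorem, $\mathcal{Y}_\eps$ meets $U_\pi$ for all small $\eps$.

For small $\eps\neq0$, the map $D_\eps Z$ identifies the finite set $\mathcal{Y}_\eps$ with the intersection of $\PP(\Sigma)$ and a linear space of complementary dimension. By (B2) of \S\ref{sec:app.Bezout}, its multiplicities add up to $d(n,r)$, which is the number of balls. So each $U_\pi$ contains exactly one point of $\mathcal{Y}_\eps$, and this point has multiplicity one. By (B2) again, $\Sigma$ is smooth there and the intersection is transverse.

{\bf Reality.} For real $\eps$, both $\mathcal{Y}_\eps$ and $U_\pi$ are invariant under conjugation of the coefficients of $P$. Their unique common point is therefore real, and by Eq.\ \eqref{eqn:congruence}, it is an $r$-fold crossing $(p,\lambda)$ of $H_\eps$. The radial direction is tangent to the cone $\Sigma$, so transversality in projective space is condition (ii) of Lemma \ref{lem:Schur}, applied with $K=\ker(H_\eps(p)-\lambda)$. Thus the crossing is regular. Different crossings have different values of $p_q$, by the choice of the balls.
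\end{proof}

\subsection{Distribution of the Weyl points among the bands}
Eq.\ \eqref{eqn:limit.points} locates the crossings well enough for us to tell which bands they connect. We number the bands in order of increasing energy.

\begin{proposition}\label{prop:gaps}
Let $r=2$ and $1\leq g\leq n-1$. For all sufficiently small $\eps>0$, the Hamiltonian $H_\eps$ has exactly $\frac12ng(n-g)$ Weyl points between its $g$-th and $(g+1)$-th bands.
\end{proposition}
\begin{proof}
Consider the Weyl point $(p,\lambda)$ labelled by $(i,j,b,c)$ as in Eq.\ \eqref{eqn:four.cells}. As $\eps\rightarrow0$, we have $P_p-\lambda\rightarrow Q_\pi$, so Eq.\ \eqref{eqn:congruence} gives
\begin{equation*}
H_\eps(p)-\lambda\rightarrow{\rm diag}\big(Q_\pi(2),Q_\pi(2^2),\ldots,Q_\pi(2^n)\big).
\end{equation*}
The roots of $Q_\pi$ are $2^i$, $2^j$, and two numbers larger than $2^n$. So $Q_\pi(2^m)$ is zero for $m=i,j$, negative for $i<m<j$, and positive for the other $m\leq n$. For small $\eps$, exactly $j-i-1$ eigenvalues of $H_\eps(p)$ lie below $\lambda$, which means that $g=j-i$. The number of labels with $j-i=g$ is
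\begin{equation*}
\sum_{i=1}^{n-g}\;\sum_{b=i}^{i+g-1}(n-b)=\tfrac12ng(n-g),
\end{equation*}
since the sum has $g(n-g)$ terms, over which the mean value of $b$ is $n/2$.
\end{proof}

\section{Maximal numbers of crossings: polynomial and tight-binding models}\label{sec:models}
We now pull back the crossings of an extremal affine family, along a map which covers a neighbourhood of the origin as many times as its degree or range permits.

\begin{theorem}\label{thm:models}
Let $n\geq r\geq2$. The maximal number of regular $r$-fold crossings is
\begin{align*}
e^q\,d(n,r)&\qquad\text{for polynomial models of degree }e,\\
q!\,(2R)^q\,d(n,r)&\qquad\text{for tight-binding models of range }R.
\end{align*}
In particular, the maximal numbers of Weyl points of $n$-band models in three dimensions are $\frac1{12}e^3n^2(n^2-1)$ and $4R^3n^2(n^2-1)$, respectively.
\end{theorem}
\begin{proof}
The upper bounds are Prop.\ \ref{prop:upper}. Let $H^{\rm aff}(p)=H_0+\sum_{l=1}^qp_lH_l$ be an affine family with $d(n,r)$ regular crossings at distinct momenta. For $n>r$, it is provided by Theorem \ref{thm:main}. For $n=r$, we have $d(n,r)=1$, and we take $H_0=0$ and a basis $H_1,\ldots,H_q$ of the traceless Hermitian matrices.

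Suppose that $f=(f_1,\ldots,f_q)$ is a proper smooth map from $\RR^q$ or $\TT^q$ to $\RR^q$ with exactly $N$ zeros, all non-degenerate. Then every point close enough to $0$ is a regular value with exactly $N$ preimages. For $\delta>0$, put
\begin{equation*}
H(k)=\delta H_0+\sum_{l=1}^qf_l(k)H_l=\delta\,H^{\rm aff}(f(k)/\delta).
\end{equation*}
Its $r$-fold crossings are the pairs $(k,\delta\lambda)$ with $f(k)=\delta p$, where $(p,\lambda)$ is a crossing of $H^{\rm aff}$. For small $\delta$, there are $N\,d(n,r)$ of them, and they are regular by the chain rule.

For polynomial models, take $f_l(k)=(k_l-1)(k_l-2)\cdots(k_l-e)$, for which $N=e^q$. For tight-binding models, take
\begin{equation*}
f_l(k)=\prod_{j=1}^q\sin\Big(Rk_j-\frac{l\pi}{q}\Big),\qquad l=1,\ldots,q,
\end{equation*}
which has range $R$. At a zero of $f$, for each $l$ there is a $j$ with $Rk_j\equiv l\pi/q$ modulo $\pi$. Different $l$ require different $j$, so this defines a permutation of $\{1,\ldots,q\}$. Each permutation leaves $2R$ choices for each $k_j$, whence $N=q!\,(2R)^q$. At each zero, exactly one factor of each $f_l$ vanishes. The Jacobian matrix then has exactly one non-zero entry in each row and column, so the zero is non-degenerate.
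\end{proof}

\section{Weyl points born from a multifold degeneracy}\label{sec:birth}
We now set $r=2$. Following \cite{FPPV}, we say that the degeneracy at the origin of a linear Hamiltonian $L:\RR^3\rightarrow\Herm_n$ is \emph{isolated in the complex sense} if all eigenspaces of $L(p)$ are one-dimensional for every non-zero $p\in\CC^3$. This is the hypothesis under which Eq.\ \eqref{eqn:quota} bounds the number of Weyl points born from the origin.

\subsection{Splitting by a constant perturbation}
\begin{corollary}\label{cor:birth}
For every $n\geq2$, there are a linear Hamiltonian $L:\RR^3\rightarrow\Herm_n$, whose degeneracy is isolated in the complex sense, and a matrix $H_0\in\Herm_n$, such that $L(p)+tH_0$ has exactly $n^2(n^2-1)/12$ Weyl points for every real $t\neq0$. They all tend to the origin as $t\rightarrow0$.
\end{corollary}
\begin{proof}
For $n>2$, write $H_\eps=H_0+L$ and apply Theorem \ref{thm:main} to $L(p)+tH_0=tH_\eps(p/t)$. For $n=2$, take $L(p)=p\cdot\sigma$, with $\sigma$ the Pauli matrices, and $H_0=0$.
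\end{proof}

\subsection{Splitting the spin Hamiltonians}
The best known multifold degeneracy is that of $L(p)=p\cdot S$, where $S=(S_1,S_2,S_3)$ are the matrices of spin $(n-1)/2$. With $p_+=p_1+\ii p_2$, it is the tridiagonal Hermitian matrix with entries
\begin{equation*}
L(p)_{jj}=m_jp_3,\qquad L(p)_{j+1,j}=c_jp_+,\qquad m_j=\tfrac{n+1}2-j,\quad c_j=\tfrac12\sqrt{j(n-j)}.
\end{equation*}
Theorem \ref{thm:main} does not let us prescribe the linear part. Nevertheless, this degeneracy also attains the bound, once non-linear perturbations are admitted. We first split it with an axially symmetric term, as is familiar for nanomagnets \cite{Bruno}. This gives two-band degeneracies of higher charge, of the kind whose splitting is studied in \cite{Birth}. We split those in turn using two pencils of lines, a device which Wilmshurst \cite{Wilmshurst} used to produce harmonic polynomials with many zeros.

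\begin{theorem}\label{thm:spin}
Let $n\geq2$ and $\delta>0$. There is a polynomial map $V:\RR^3\rightarrow\Herm_n$, with degree bounded in terms of $n$ and with all coefficients of norm less than $\delta$, such that $p\cdot S+V(p)$ has at least $n^2(n^2-1)/12$ Weyl points in the ball $|p|<\delta$.
\end{theorem}
\begin{proof}
{\bf Axial splitting.} Let $\Delta={\rm diag}(\Delta_1,\ldots,\Delta_n)$ be real. On the axis $p_+=0$, the eigenvalues of $L(p)+\Delta$ are $m_jp_3+\Delta_j$. For $j<k$, the $j$-th and $k$-th of them meet at $p_3=x_{jk}:=(\Delta_k-\Delta_j)/(k-j)$, with a common value $\lambda_{jk}$. Choose $\Delta$ such that the $x_{jk}$ are distinct, and scale it down so that $\|\Delta\|$ and all $|x_{jk}|$ are less than $\delta/2$.

Fix $j<k$, put $\mu=k-j$, and let $K$ be spanned by the $j$-th and $k$-th basis vectors. The Schur complement $\mathsf{S}_K(L(p)+\Delta-\lambda)$ is defined and analytic near $(p,\lambda)=(0,0,x_{jk},\lambda_{jk})$. Its diagonal entries are
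\begin{equation*}
m_jp_3+\Delta_j-\lambda+O(|p_+|^2),\qquad m_kp_3+\Delta_k-\lambda+O(|p_+|^2).
\end{equation*}
As the matrix is tridiagonal, Cramer's rule shows that the $(k,j)$ entry is
\begin{equation*}
(-1)^{\mu-1}\frac{c_jc_{j+1}\cdots c_{k-1}}{\det M(p,\lambda)}\;p_+^\mu.
\end{equation*}
Here $M$ is the block of $L(p)+\Delta-\lambda$ on the indices strictly between $j$ and $k$, with $\det M=1$ if $\mu=1$. Let $g_{jk}\neq0$ be the value of the coefficient of $p_+^\mu$ at $(0,0,x_{jk},\lambda_{jk})$.

{\bf Two pencils of lines.} Choose $a\in\CC$ such that $a^\mu$ is neither real nor purely imaginary, and put
\begin{equation*}
h_\mu(\xi)=\re(\xi^\mu)+\ii\,\im\big((\xi-a)^\mu\big),\qquad\xi\in\CC.
\end{equation*}
The real part vanishes on $\mu$ lines through $0$, and the imaginary part on $\mu$ lines through $a$. No line of one family is parallel to a line of the other, or passes through the centre of the other. So $h_\mu$ has $\mu^2$ zeros, all non-degenerate. Furthermore, $h_\mu(\xi)-\xi^\mu$ is a polynomial of degree less than $\mu$ in $\re\xi$ and $\im\xi$.

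{\bf The perturbation.} For each $j<k$, let
\begin{equation*}
\ell_{jk}(x)=\prod_{\substack{j'<k'\\ (j',k')\neq(j,k)}}\Big(\frac{x-x_{j'k'}}{x_{jk}-x_{j'k'}}\Big)^n.
\end{equation*}
For $t>0$, let $V_t(p)$ be the Hermitian matrix with zero diagonal and
\begin{equation*}
V_t(p)_{kj}=g_{jk}\,\ell_{jk}(p_3)\,\big(t^{k-j}h_{k-j}(p_+/t)-p_+^{k-j}\big),\qquad j<k.
\end{equation*}
It is a polynomial in $p$ of degree bounded in terms of $n$, and its coefficients are $O(t)$. We take $V=\Delta+V_t$.

Fix $j<k$ again, and substitute
\begin{equation*}
p_+=t\xi,\qquad p_3=x_{jk}+t\zeta,\qquad\lambda=\lambda_{jk}+t\kappa.
\end{equation*}
On bounded sets of $(\xi,\zeta,\kappa)$, the entries of $V_t$ other than $(k,j)$ and $(j,k)$ are $O(t^n)$ together with their derivatives, because of the factors $\ell_{j'k'}$. They change the Schur complement by $O(t^n)$ in $C^1$, and $n>\mu$. The entry $V_t(p)_{kj}$ is simply added to the $(k,j)$ entry of the Schur complement. Now divide the diagonal entries of $\mathsf{S}_K(L+V-\lambda)$ by $t$, and its $(k,j)$ entry by $t^\mu$. As $t\rightarrow0$, the result converges in $C^1$ on bounded sets to
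\begin{equation*}
\big(m_j\zeta-\kappa,\;\;m_k\zeta-\kappa,\;\;g_{jk}h_\mu(\xi)\big).
\end{equation*}
This map has $\mu^2$ non-degenerate zeros. They persist for small $t$, and by Lemma \ref{lem:Schur} they are Weyl points, with distinct momenta close to $(0,0,x_{jk})$. Adding over all pairs, we obtain
\begin{equation*}
\sum_{j<k}(k-j)^2=\sum_{\mu=1}^{n-1}(n-\mu)\mu^2=\frac{n^2(n^2-1)}{12}
\end{equation*}
Weyl points.
\end{proof}

\begin{remark}
Corollary \ref{cor:birth} and Theorem \ref{thm:spin} show that the bound of \cite{FPPV} cannot be improved, either in general or for the spin Hamiltonians. We do not claim that \emph{every} linear degeneracy which is isolated in the complex sense attains it.
\end{remark}

\appendix
\section{Results from algebraic geometry and combinatorics}\label{sec:appendix}
\subsection{Determinantal varieties}\label{sec:app.det}
Let $\rho=n-r$ with $1\leq\rho<n$. The variety $\Sigma$ of complex $n\times n$ matrices of rank at most $\rho$ is irreducible of codimension $r^2$. Its smooth points are the matrices of rank exactly $\rho$, and its degree is
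\begin{equation*}
\prod_{i=0}^{r-1}\frac{(n+i)!\;i!}{(\rho+i)!\;(r+i)!},
\end{equation*}
see Lectures 12, 14 and 19 of \cite{Harris}. Carrying out the product over $j$ in Eq.\ \eqref{eqn:degree} shows that this is $d(n,r)$. For $\rho=0$, $\Sigma$ is a point and $d(n,r)=1$.

\subsection{Intersections and limits}\label{sec:app.Bezout}
All varieties are complex, and the degree of an affine variety is that of its projective closure.
\begin{itemize}
\item[(B1)] The number of irreducible components of an intersection of irreducible closed subvarieties of projective or affine space is at most the product of their degrees (Example 12.3.1 of \cite{Fulton}).
\item[(B2)] Suppose that an irreducible projective variety of degree $d$ meets a linear space of complementary dimension in a finite set. Then the intersection multiplicities are positive integers with sum $d$. A point has multiplicity one exactly when the variety is smooth there and the intersection is transverse (Propositions 8.2 and 8.4 of \cite{Fulton}).
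\item[(B3)] An irreducible closed subvariety of $\PP^N\times\CC$ which maps onto $\CC$ is flat over $\CC$. All of its fibres have the same pure dimension, and the same degree $d$ as schemes (\S III.9 of \cite{Hartshorne}). In particular, each fibre has at most $d$ irreducible components.
\end{itemize}

\subsection{Plane partitions of trapezoidal shape}\label{sec:app.Proctor}
Let $a\geq b\geq1$. Proctor \cite{Proctor} proved that the number of fillings of the shifted shape with row lengths $a+b-1,\,a+b-3,\ldots,\,a-b+1$ by integers in $\{0,\ldots,m\}$, weakly decreasing along rows and down columns, equals the number of such fillings of an $a\times b$ rectangle. By MacMahon's formula, this number is
\begin{equation*}
\prod_{i=1}^a\prod_{j=1}^b\frac{m+i+j-1}{i+j-1}.
\end{equation*}
For $a=b=r$, the shifted shape is $T_r$. Taking $m=\rho$, and replacing each entry $x$ by $\rho-x$, we obtain Eq.\ \eqref{eqn:Proctor}.

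\begin{thebibliography}{99}
\bibitem{AMV} N.P. Armitage, E.J. Mele, A. Vishwanath: Weyl and Dirac semimetals in three-dimensional solids. Rev. Mod. Phys. {\bf 90}, 015001 (2018)
\bibitem{Bradlyn} B. Bradlyn et al.: Beyond Dirac and Weyl fermions: Unconventional quasiparticles in conventional crystals. Science {\bf 353}, aaf5037 (2016)
\bibitem{BKL} P. Breiding, K. Kozhasov, A. Lerario: On the geometry of the set of symmetric matrices with repeated eigenvalues. Arnold Math. J. {\bf 4}, 423--443 (2018)
\bibitem{Bruno} P. Bruno: Berry phase, topology, and degeneracies in quantum nanomagnets. Phys. Rev. Lett. {\bf 96}, 117208 (2006)
\bibitem{Conca} A. Conca: Symmetric ladders. Nagoya Math. J. {\bf 136}, 35--56 (1994)
\bibitem{FPPV} G. Frank, A. P\'alyi, G. Pint\'er, D. Varjas: Multifold degeneracy points of quantum systems and singularities of matrix varieties. arXiv:2507.17485
\bibitem{Fulton} W. Fulton: Intersection Theory, 2nd ed. Springer (1998)
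\bibitem{Harris} J. Harris: Algebraic Geometry: A First Course. Springer (1992)
\bibitem{Hartshorne} R. Hartshorne: Algebraic Geometry. Springer (1977)
\bibitem{HT} J. Herzog, N.V. Trung: Gr\"obner bases and multiplicity of determinantal and Pfaffian ideals. Adv. Math. {\bf 96}, 1--37 (1992)
\bibitem{IN} T. Ikeda, H. Naruse: Excited Young diagrams and equivariant Schubert calculus. Trans. Amer. Math. Soc. {\bf 361}, 5193--5221 (2009)
\bibitem{vNW} J. von Neumann, E. Wigner: \"Uber das Verhalten von Eigenwerten bei adiabatischen Prozessen. Phys. Z. {\bf 30}, 467--470 (1929)
\bibitem{Birth} G. Pint\'er, G. Frank, D. Varjas, A. P\'alyi: Birth quota of non-generic degeneracy points. arXiv:2202.05825
\bibitem{Proctor} R.A. Proctor: Shifted plane partitions of trapezoidal shape. Proc. Amer. Math. Soc. {\bf 89}, 553--559 (1983)
\bibitem{SSV} R. Sanyal, B. Sturmfels, C. Vinzant: The entropic discriminant. Adv. Math. {\bf 244}, 678--707 (2013)
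\bibitem{SU} A. Simis, B. Ulrich: On the ideal of an embedded join. J. Algebra {\bf 226}, 1--14 (2000)
\bibitem{Sottile} F. Sottile: Real Solutions to Equations from Geometry. Amer. Math. Soc. (2011)
\bibitem{SS} B. Sturmfels, S. Sullivant: Combinatorial secant varieties. Pure Appl. Math. Q. {\bf 2}, 867--891 (2006)
\bibitem{Wilmshurst} A.S. Wilmshurst: The valence of harmonic polynomials. Proc. Amer. Math. Soc. {\bf 126}, 2077--2081 (1998)
\end{thebibliography}

\end{document}
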